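\documentclass[11pt,leqno]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\newcommand{\Af}{\mathbb{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\kb}{\bar{k}}
\newcommand{\kinf}{k_\infty}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\mon}{\mathrm{mon}}
\newcommand{\PGL}{\mathrm{PGL}_2}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{Step #1.}}

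\begin{document}

\title{An effective Andr\'e-Oort theorem for differential equations\\
on powers of the Drinfeld modular curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph{Abstract.}
The $j$-invariants of rank 2 Drinfeld $\FF_q[T]$-modules with complex multiplication are algebraic functions of $T$. We show that the tuples of such invariants which satisfy a given system of algebraic differential equations in $T$ are the CM points of finitely many modular varieties. We bound the number, degrees and heights of these varieties effectively, and the bounds are optimal up to a power of a logarithm. Equations of order zero give an effective Andr\'e-Oort theorem in every dimension and every characteristic.

\section{Introduction}

The purpose of this paper is to strengthen the Andr\'e-Oort theorem for powers of the Drinfeld $j$-line in two ways. We allow differential equations in place of algebraic ones, and we obtain effective bounds with the best possible exponents.

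Let $q$ be a power of any prime $p$. Put $A=\FF_q[T]$, $k=\FF_q(T)$ and $\kinf=\FF_q((1/T))$. Let $\bC$ be the completed algebraic closure of $\kinf$, and let $k^s\subset\kb$ be the separable and algebraic closures of $k$ in $\bC$. A \emph{CM point} of $\Af^n$ is a tuple of $j$-invariants of rank 2 Drinfeld modules with complex multiplication.

For odd $q$, Breuer \cite{Br05} proved that an irreducible subvariety of $\Af^n$ with a Zariski-dense set of CM points is modular. For curves his result is effective: a non-modular curve of degree $d$, defined over an extension of $k$ of degree $m$ and genus $g$, has no CM point of height above a computable constant $B(n,m,d,g)$. He extended this to general rings $A$ in \cite{Br07}. Results in higher rank are due to Breuer \cite{Br12} and Hubschmid \cite{Hu}. Binyamini, Novikov and Saettone \cite{BNS1,BNS2} recently reproved the qualitative theorem for odd $q$ by point counting. Angl\`es, Armana, Bosser and Pazuki \cite{AABP} obtained an explicit result for certain hyperbolas, valid for all $q$. For the classical modular curve, see \cite{Ed98,Ed05,Bi}.

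To state our results, fix $n\geq1$ and an order $\ell\geq0$, and put
\[
N=n(\ell+1),\qquad R=\bC[\eps]/(\eps^{\ell+1}).
\]
We identify $R^n$ with $\Af^N(\bC)$. There is a unique $\FF_q$-algebra homomorphism
\[
\nabla:k^s\longrightarrow R,\qquad \nabla x=x+(\partial_1x)\eps+\cdots+(\partial_\ell x)\eps^\ell,
\]
with $\nabla T=T+\eps$. The $\partial_i$ are the Hasse derivatives with respect to $T$, and we call $\nabla x$ the \emph{jet} of $x$. (They should not be confused with the derivatives in the variable of the upper half-plane studied in \cite{BNS2}.) A closed subvariety $X\subset R^n$, possibly reducible, is thus a system of differential equations of order at most $\ell$ in $n$ unknowns.

When $\ell=0$ we let $\nabla$ be the identity of $\bC$. When $\ell\geq1$ we require CM points to have coordinates in $k^s$. This only excludes complex multiplication by $\FF_q(\sqrt T)$ for even $q$, where the derivatives are not defined.

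A CM point $x$ is a \emph{solution} of $X$ if $\nabla x\in X$. An irreducible modular variety $Z$ (see \S\ref{modular}) is a solution if all its CM points are. Let $\Sol(X)$ be the set of maximal solutions. Every CM solution lies on one of them. For $\ell=0$ they are the maximal modular subvarieties of $X$.

If $x\in\bC$ has complex multiplication by the order of conductor $\ff$ in a field of genus $g$, we put $H(x)=q^{2g}|\ff|^2$. For odd $q$ this is the CM height of \cite{Br05}, up to a factor at most $q^2$. Let $H(Z)$ be the largest height of a constant coordinate of $Z$, or $1$ if there is none.

Throughout, $\log$ is taken to base $2$. The letter $c$ denotes positive, effectively computable constants depending only on $q$, and $\kappa$ denotes numbers of the form $(2N)^c$. Both may change from line to line.

\begin{theorem}\label{main}
Let $X\subset R^n$ be defined by polynomials over $\kb$ of degree at most $d$, where $d\geq1$. Suppose that $X$ has at most $m$ conjugates under $\Aut(\kb/k)$, for instance because it is defined over an extension of $k$ of degree $m$. Put
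\[
w=\sum_i\deg(X_i)\,d^{\dim X_i}\leq d^N,\qquad \theta=(\log 4md)^\kappa,
\]
where the $X_i$ are the irreducible components of $X$. Then $\Sol(X)$ is finite, and
\begin{align}
\sum_{Z\in\Sol(X)}\deg(Z)\,d^{(\ell+1)\dim Z}&\leq\theta w,\label{count}\\
H(Z)^{1/2}\deg(Z)\,d^{(\ell+1)\dim Z}&\leq\theta mw\qquad\text{for every }Z\in\Sol(X).\label{height}
\end{align}
\end{theorem}

For $\ell\geq1$ even the finiteness appears to be new. It implies that a differential polynomial which vanishes on a Zariski-dense set of CM points of a modular variety $Z$ vanishes on all of $Z(k^s)$. For curves we obtain the following form of Breuer's effective theorem, in which the genus no longer appears.

\begin{theorem}\label{curves}
Take $\ell=0$. Let $X\subset\Af^n$ be an irreducible non-modular curve over $\kb$, of degree $d$ and with at most $m$ conjugates. Then $X$ contains at most $d^2(\log4md)^\kappa$ CM points, and each has height at most $m^2d^4(\log4md)^\kappa$.
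\end{theorem}

We show in \S\ref{sharp} that the powers of $m$ and $d$ in both theorems are optimal. If one accepts a larger exponent, the field of definition can be removed from the count.

\begin{theorem}\label{uniform}
If $X\subset R^n$ is defined by polynomials of degree at most $d$ with arbitrary coefficients in $\bC$, then $\#\Sol(X)\leq(2d)^\kappa$.
\end{theorem}

By analogy with Mart\'inez's theorem on tori \cite{Ma}, one may hope that $\theta$ in (\ref{count}) can be replaced by a constant depending only on $q$ and $N$. We can neither prove nor disprove this. Our logarithm comes from the size of the least suitable prime which splits in the CM fields.

The proof has a geometric part and an arithmetic part, following the method of Edixhoven \cite{Ed98,Ed05} and Breuer. In \S\ref{Hecke} we describe the subvarieties of $R^n$ which a Hecke correspondence links to one of their conjugates. In \S\ref{Heights} we combine this with the Galois action on CM points. To keep the optimal exponents, we replace repeated intersection with Hecke translates by the interpolation and induction that Amoroso and Viada \cite{AV} introduced for tori. Theorem \ref{uniform} uses a determinant construction in the spirit of Scanlon's automatic uniformity \cite{Sc}. We end with an application to the independence of Heegner points.

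The remainder of this introduction collects the facts we need about Drinfeld modules, modular varieties and their jets.

\subsection{Drinfeld modules}\label{modules}

The facts in this subsection are standard, see \cite{Ge86,Bae}. The module $\phi_T=T+\alpha\tau+\Delta\tau^2$ has invariant $j=\alpha^{q+1}/\Delta$. Let $\Omega=\bC\smallsetminus\kinf$. The analytic map $j:\Omega\to\bC$ is defined over $\kinf$ and is the quotient by $\PGL(A)$. Its zeros lie in $\FF_{q^2}(T)$. At all other points it is unramified and the stabilizer in $\PGL(A)$ is trivial.

For $g\in\PGL(k)$, let $\nu(g)\in A$ be the determinant, made monic, of a representative with coprime entries in $A$. Then $\nu(g^{-1})=\nu(g)$, and $\nu(gh)$ divides $\nu(g)\nu(h)$. The invariants linked to $j(z)$ by a cyclic isogeny of degree $\nu$ are the $j(gz)$ with $\nu(g)=\nu$. They are the roots of $\Phi_\nu(j(z),Y)$. Here $\Phi_\nu\in A[X,Y]$ is the modular polynomial, which is absolutely irreducible and has degree $\psi(\nu)=|\nu|\prod_{\fp|\nu}(1+|\fp|^{-1})$ in each variable.

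If $x\notin\kb$, the roots of $\Phi_\nu(x,Y)$ are simple, and we write $T_\nu(x)$ for the set of them. For square-free $\nu$ this set is Galois-equivariantly identified with $\prod_{\fp|\nu}T_\fp(x)$. We write $u_b$ for the translation $z\mapsto z+b$.

The next theorem is in \cite[\S8]{Ha} and \cite[\S4]{Ge83}; see \cite{AABP} for a discussion of even $q$. It does not require $K/k$ to be separable.

\begin{theorem}[Complex multiplication]\label{CM}
Let $\OO$ be the order of conductor $\ff$ in an imaginary quadratic extension $K$ of $k$. The invariants of the modules with endomorphism ring $\OO$ form one Galois orbit over $K$. Each generates the ring class field of $\OO$, which is abelian over $K$ with group $\Pic(\OO)$ and is unramified outside $\ff$. The Frobenius element at a prime $\mathfrak P\nmid\ff$ sends the invariant of a lattice $\mathfrak a$ to that of $(\mathfrak P\cap\OO)^{-1}\mathfrak a$.
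\end{theorem}

For each prime $\fp$ of $A$, fix a Frobenius element $\sigma_\fp\in\Aut(\kb/k)$. Suppose that $\fp\nmid\ff$, and that either $\fp$ splits in $K$ or $K/k$ is inseparable. Then $\sigma_\fp$ fixes $K$, and the primes above $\fp$ have residue field $A/\fp$. So the invariants $x$ in Theorem \ref{CM} satisfy
\begin{equation}\label{frob}
\Phi_\fp(x,\sigma_\fp x)=0.
\end{equation}

An isogeny of degree $\nu$ preserves $K$, and the conductor at either end divides $\nu$ times the conductor at the other. For $\Lambda\geq2$, we call a CM point \emph{$\Lambda$-tame} if, for each coordinate, the CM field has genus at most $\Lambda$ and the conductor has at most $\Lambda$ distinct prime factors.

\subsection{Modular varieties in $\Af^n$}\label{modular}

A \emph{pure modular curve} is the image of a map $z\mapsto(j(g_1z),\ldots,j(g_sz))$ on $\Omega$, where $s\geq1$ and $g_i\in\PGL(k)$. We may take $g_1=1$. A \emph{modular variety} $Z$ is, up to the order of the coordinates, a product of pure modular curves and a CM point. Projecting to two coordinates of the same curve factor gives
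\begin{equation}\label{level}
|\nu(g_ig_{i'}^{-1})|\leq\deg Z.
\end{equation}
In particular, there are only finitely many products of pure modular curves of bounded degree in $\Af^n$.

By a \emph{generic point} of an irreducible variety over $\kb$ we mean a $\bC$-point lying on no proper closed subvariety over $\kb$. Any two generic points are conjugate under the group $\Aut(\bC/\kb)$ of abstract field automorphisms. A variety in $\Af^n$ with generic point $x$ is modular if and only if two conditions hold: the coordinates $x_i\in\kb$ are CM, and representatives of the isogeny classes of the other coordinates are algebraically independent. It follows that conjugates of modular varieties are modular.

\subsection{Jets of modular varieties}

The substitution $T\mapsto T+\eps$ extends $\nabla$ to $\kinf$, and then uniquely to its separable closure $\kinf^s$. If $Q>\ell$ is a power of $p$, then $\nabla(a^Q)=a^Q$. So on a finite separable extension $E$ of $\kinf$ the map $\nabla$ is $E^Q$-linear, hence bounded and continuous. By uniqueness, $\nabla$ commutes with $\Aut(\kb/k)$ on $k^s$.

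\begin{lemma}\label{dense}
Let $z\in\Omega\cap\FF_{q^2}((1/T))$ with $j(z)\neq0$. Let $\xi\in R$ have constant term $j(z)$, and let $\fp$ be a prime. To all sufficiently small $b\in A[1/\fp]$ one can attach $\xi(b)\in R$, with constant term $j(z+b)$, such that
\[
\Phi^\nabla_{\nu(u_b)}(\xi,\xi(b))=0
\]
and the $\xi(b)$ are Zariski-dense in $R$. If $\xi=\nabla j(z)$, then $\xi(b)=\nabla j(z+b)$.
\end{lemma}

Here and below, $\Phi^\nabla$ is obtained by applying $\nabla$ to the coefficients of $\Phi$.

\begin{proof}
Write $j(z+t)=\sum a_it^i$, with $a_i\in\FF_{q^2}((1/T))$ and $a_1\neq0$. The series $G(\beta)=\sum\nabla(a_i)\beta^i$ converges for $\beta\in R$ with small constant term. By Hensel's lemma there is a unique $\beta_0\in\eps R$ with $G(\beta_0)=\xi$. The differential of $G$ at $\beta_0$ is multiplication by a unit, so $G$ is a local analytic isomorphism there.

Put $\xi(b)=G(\beta_0+\nabla b)$. Apply $\nabla$ to the coefficients of the power series identity $\Phi_{\nu(u_b)}(j(z+t),j(z+b+t))=0$, and substitute $t=\beta_0$. By the continuity of $\nabla$ this gives the required equation. If $\xi=\nabla j(z)$, then $\beta_0=0$ and $\xi(b)=\nabla j(z+b)$.

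Suppose that a polynomial $P$ vanishes at all the $\xi(b)$. As $A[1/\fp]$ is dense in $\kinf$, we have $P(G(\beta_0+\nabla b))=0$ for all small $b\in\kinf$. Take $b=\sum_{i=0}^\ell b_i^QT^i$ with small $b_i\in\kinf$, so that $\nabla b=\sum b_i^Q(T+\eps)^i$. The $(T+\eps)^i$ form a $\bC$-basis of $R$. The identity theorem, applied one variable at a time, shows that $P\circ G$ vanishes near $\beta_0$. Hence $P=0$.
\end{proof}

For a modular variety $Z$, let $J(Z)\subset R^n$ be the Zariski closure of the jets of its CM points. Thus $Z$ is a solution of $X$ if and only if $J(Z)\subset X$.

\begin{lemma}\label{jets}
The variety $J(Z)$ is irreducible of dimension $(\ell+1)\dim Z$, has degree at least $\deg Z$, and contains $\nabla x$ for all $x\in Z(k^s)$. It is the product of the varieties attached to the factors of $Z$. Moreover, if $Z$ is a pure modular curve with $g_1=1$, then:
\begin{enumerate}
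\item $J(Z)$ contains every $\xi$ above a generic point of $Z$ such that $\Phi^\nabla_{\nu(g_i)}(\xi_1,\xi_i)=0$ for all $i$.
\item Consider the CM points of $Z$ with CM field $\FF_{q^2}(T)$ for which, for all $i$, the prime factors of the $i$-th conductor divide $T\nu(g_i)$. Their jets are dense in $J(Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The assertion on products is clear, so let $Z$ be a pure modular curve. Let $Z^\circ$ be the cofinite subset on which $\partial_Y\Phi_{\nu(g_i)}(x_1,x_i)\neq0$ for all $i$. By Hensel's lemma, the equations in (1) define above $Z^\circ$ a variety isomorphic to $Z^\circ\times\Af^\ell$. Its closure $J$ is irreducible of dimension $\ell+1$, and contains the jets of the points of $Z^\circ(\kinf^s)$.

A point $x\in Z(k^s)$ is the image of some $z\in\kinf^s$, by the properties of $j$ in \S\ref{modules}. It is the limit of the images of $z+b$ as $b\to0$ in $\kinf^*$, and these images eventually lie in $Z^\circ$. Hence $\nabla x\in J$. It follows that $J(Z)\subset J$ (for $\ell=0$ this is trivial).

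Now apply Lemma \ref{dense} with $\fp=T$ and $z=\zeta T$, where $\zeta\in\FF_{q^2}\smallsetminus\FF_q$. The invariant $j(z)$ has conductor $T$, so the images in $Z$ of the points $z+b$ are as in (2). The first components of their jets are dense in $R$, so their jets are dense in $J$. Thus $J(Z)=J$. Finally, $Z$ is the closure of a linear projection of $J(Z)$, which gives the inequality of degrees.
\end{proof}

\section{Hecke operators}\label{Hecke}

In this section all varieties are defined over $\kb$.

\subsection{Interpolation and intersections}

The degree of a reducible variety is the sum of the degrees of all its components. We call an irreducible $V\subset\Af^M$ \emph{$\delta$-isolated} if it is a component of the common zero set of some polynomials of degree at most $\delta$. Then $\deg V\leq\delta^M$ by B\'ezout's inequality.

\begin{lemma}\label{interp}
Let $V\subset\Af^M$ be $\delta$-isolated of dimension $r\geq1$.
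\begin{enumerate}
\item If $W\subsetneq V$ is closed, then some polynomial of degree at most $cM^2(\delta+\deg W/\deg V)$ vanishes on $W$ but not on $V$.
\item If $V'\neq V$ is also $\delta$-isolated of dimension $r$, then $V\cap V'$ lies in a proper closed subset of $V$ of degree at most $2M^2\delta(\deg V+\deg V')$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $\delta$ to be an integer. Let $h_U(t)$ be the dimension of the space of functions induced on $U$ by polynomials of degree at most $t$. Chardin \cite{Ch} proved that $h_U(t)\leq\deg(U)\binom{t+\dim U}{\dim U}$ for irreducible $U$. Adding over the components gives the same bound for all $U$. For $U=V$ or $U=V\cup V'$, and $\mu=2M\delta$, we also have
\begin{equation}\label{lower}
h_U(t)\geq\deg(U)\binom{t-\mu+r}{r}\geq\deg(U)\binom{t+r}{r}\Big(1-\frac{r\mu}{t+1}\Big)\qquad(t\geq\mu).
\end{equation}
This is a form of a theorem of Chardin and Philippon \cite{CP}. We include a proof to make clear that the characteristic plays no role.

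For a general hyperplane $\Pi$ we have $h_U(t)\geq h_U(t-1)+h_{U\cap\Pi}(t)$. So it suffices to show that polynomials of degree at most $\mu$ induce all functions on the section of $U$ by a general affine subspace $\Af^s$, where $s=M-r$. The sections $S$ and $S'$ of $V$ and $V'$ are disjoint. They consist of $\deg V$ and $\deg V'$ isolated zeros of the respective systems of equations.

Let $a\in S$. Choose linear combinations $f_1,\ldots,f_s$ of the first system having $a$ as an isolated zero, and let $\cB$ be the local ring of $\kb[y]/(f_1,\ldots,f_s)$ at $a$. Write
\[
f_i(x)-f_i(y)=\sum_{i'}f_{ii'}(x,y)(x_{i'}-y_{i'}),\qquad D(x,y)=\det(f_{ii'}),
\]
with $\deg f_{ii'}<\delta$. Then $D(a,y)$ generates the socle of $\cB$ \cite[\S2.3]{BH}, so it is non-zero in $\cB$. If $a'\neq a$ is another common zero, then $D(a',y)=0$ in $\cB$ by Cramer's rule, because some $a'_i-y_i$ is a unit of $\cB$. Apply a suitable linear form on $\cB$ to $D(x,y)$. We obtain a polynomial $G_a(x)$, of degree at most $s\delta$, equal to $1$ at $a$ and to $0$ at all other zeros of the first system.

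Construct $G_{a'}$ for $a'\in S'$ in the same way. Either an equation of the second system or $1-\sum_{a'\in S'}G_{a'}$ vanishes on $S'$ but not at $a$. Its product with $G_a$ has degree at most $\mu$, and on $S\cup S'$ it is non-zero only at $a$. By symmetry, (\ref{lower}) follows.

For (1), take the least integer $t\geq2r\mu+2r\deg W/\deg V$. Then
\[
h_W(t)\leq\deg(W)\frac{r}{t+r}\binom{t+r}{r}<\frac{\deg V}{2}\binom{t+r}{r}\leq h_V(t).
\]
For (2), take $t=\lfloor r\mu(\deg V+\deg V')/\deg V\rfloor$. Then $h_{V\cup V'}(t)>h_{V'}(t)$, so some polynomial of degree at most $t$ vanishes on $V'$ but not on $V$. Its zero set on $V$ has degree at most $t\deg V$.
\end{proof}

\subsection{Lifting chains of isogenies}

Let $V\subset R^n$ be irreducible with generic point $\xi$, and let $x_i$ be the constant term of $\xi_i$. We call $V$ \emph{pure} if no $x_i$ lies in $\kb$, and we assume this for the rest of \S\ref{Hecke}. A set $I$ of indices is \emph{independent} if the $x_i$, $i\in I$, are algebraically independent over $\kb$. A prime $\fp$ is \emph{good} for $V$ if $\Aut(\bC/\kb(\xi))$ acts transitively on $\prod_{i\in I}T_\fp(x_i)$ for every independent $I$.

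\begin{lemma}\label{good}
All but at most $2^n\log\deg V$ primes are good for $V$.
\end{lemma}

\begin{proof}
Fix an independent $I$. Suppose that transitivity fails at $b$ distinct primes, with product $\nu$. Then $\Aut(\bC/\kb(\xi))$ has at least $2^b$ orbits on $\prod_{i\in I}T_\nu(x_i)$.

Extend $(x_i)_{i\in I}$, by coordinates of $\xi$, to a transcendence basis of $\kb(\xi)$. Let $E$ be the field this basis generates over $\kb$. Then $[\kb(\xi):E]\leq\deg V$. Since $\Phi_\nu$ is absolutely irreducible, $\Aut(\bC/E)$ is transitive on $\prod_{i\in I}T_\nu(x_i)$. Hence $2^b\leq\deg V$. There are at most $2^n$ sets $I$.
\end{proof}

The Hecke correspondence on $R^n$ is
\[
\cY_\fp=\{(\xi,\eta)\in R^n\times R^n\;|\;\Phi_\fp^\nabla(\xi_i,\eta_i)=0\text{ for all }i\}.
\]
We say that $V$ is \emph{$\fp$-stable} if $(\xi,\eta)\in\cY_\fp$ for a generic point $\xi$ of $V$ and a generic point $\eta$ of some conjugate of $V$. A \emph{chain} of length $e$ is a sequence of $e$ successive isogenies of degree $\fp$.

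\begin{lemma}\label{lift}
Suppose that $V$ is $\fp$-stable and $\fp$ is good for $V$. Let $\xi$ be any generic point of $V$, and let $I$ be independent. For each $i\in I$, choose a chain of length $e$ starting at $x_i$. Then there are generic points $\xi=\xi^0,\xi^1,\ldots,\xi^e$ of conjugates of $V$, with $(\xi^{s},\xi^{s+1})\in\cY_\fp$, whose components indexed by $I$ lie above the chosen chains.
\end{lemma}

\begin{proof}
The group $\Aut(\bC/k)$ preserves $\cY_\fp$ and permutes transitively the generic points of the conjugates of $V$. So the hypotheses hold at each of these points, and it suffices to treat $e=1$. Take $\eta$ as in the definition of stability. As $\fp$ is good, an automorphism fixing $\kb(\xi)$ moves the constant terms of the $\eta_i$, $i\in I$, to the chosen values.
\end{proof}

\subsection{Stable varieties}

The following theorem extends the criteria of \cite{Ed98,Ed05,Br05} to jets. Its proof is local on $\Omega$ and works for all $q$.

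\begin{theorem}\label{stable}
Suppose that $V$ is pure and $\fp$-stable for some good prime $\fp$. Then $x=(x_1,\ldots,x_n)$ is a generic point of a modular variety, and the projection $V\to R^I$ is dominant for every independent $I$.
\end{theorem}

\begin{proof}
For the first assertion, it suffices to show that every minimal algebraically dependent set of coordinates of $x$ contains two isogenous ones. Let $F$ be the irreducible relation over $\kb$ satisfied by such a set. Some partial derivative of $F$ is non-zero. So we may name the coordinates $x_1,\ldots,x_r,y$, where $r\geq1$, in such a way that $\partial F/\partial Y\neq0$ at $(x_1,\ldots,x_r,y)$. Let $F^*$ be the product of the conjugates of $F$. We will show that $x_1$ and $y$ are isogenous.

\step{1} Write $x_1=j(z_1)$ and $y=j(z_2)$. By the implicit function theorem there are a closed disc $U\subset\Omega$ around $z_1$ and an analytic map $f:U\to\Omega$ with $f(z_1)=z_2$ and
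\[
F\big(j(z),x_2,\ldots,x_r,j(f(z))\big)=0.
\]
The map $f$ is not constant, as $x_2,\ldots,x_r,y$ are algebraically independent. Let $\Gamma$ be the group of elements of $\SL(A[1/\fp])$ which are congruent to $1$ modulo a fixed high power of $1/T$. Then $\Gamma$ preserves $U$.

Let $\gamma\in\Gamma$, with $\nu(\gamma)=\fp^{2e}$. There are chains of length $2e$ from $x_1$ to $j(\gamma z_1)$, and from $x_i$ to itself for $2\leq i\leq r$. Lemma \ref{lift} gives $h_\gamma\in\PGL(k)$, with $\nu(h_\gamma)$ dividing $\nu(\gamma)$, such that
\begin{equation}\label{branch}
F^*\big(j(\gamma z),x_2,\ldots,x_r,j(h_\gamma f(z))\big)=0
\end{equation}
at $z=z_1$. The left side of (\ref{branch}) is an analytic function on $U$ which is algebraic over the ring $\kb[j(z),x_2,\ldots,x_r]$. If it were non-zero, it would satisfy an equation over this ring with non-zero constant term, and this term would vanish at $z_1$. But evaluation at $z_1$ is injective on the ring. So (\ref{branch}) holds on all of $U$.

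Thus the functions $j\circ h_\gamma\circ f\circ\gamma^{-1}$ are roots of one non-zero polynomial over the ring of analytic functions on $U$, and there are only finitely many of them. Two analytic maps $U\to\Omega$ having the same composite with $j$ differ by an element of the countable group $\PGL(A)$, since one element must work at infinitely many points of $U$. After modifying the $h_\gamma$ on the left by $\PGL(A)$, we conclude that
\begin{equation}\label{finite}
\{h_\gamma\circ f\circ\gamma^{-1}\;|\;\gamma\in\Gamma\}\quad\text{is a finite set.}
\end{equation}

\step{2} Write $f=f_0^Q$, where $Q\geq1$ is a power of $p$ and the derivative $f_0'$ is non-zero. We show that $f_0$ is a fractional linear transformation. The expression
\[
\beta_{f_0}(z,t)=\frac{f_0'(z)f_0'(t)(z-t)^2}{(f_0(z)-f_0(t))^2}
\]
satisfies $\beta_{h\circ f_0\circ\gamma}(z,t)=\beta_{f_0}(\gamma z,\gamma t)$ for $h,\gamma\in\PGL(\bC)$. Fix $z,t\in U$ with $z^2\neq t^2$ and $f_0(z)\neq f_0(t)$. Taking $Q$-th roots in (\ref{finite}) shows that $\beta_{f_0}(\gamma z,\gamma t)$ takes finitely many values as $\gamma$ ranges over $\Gamma$.

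Put $v_a(z)=z/(az+1)$ and take $\gamma=u_bv_a$, with $a,b\in A[1/\fp]$ small. By continuity and the identity theorem, $\beta_{f_0}(u_bv_az,u_bv_at)$ is constant for $(a,b)$ near $0$ in $\bC^2$. The map $(a,b)\mapsto(u_bv_az,u_bv_at)$ has Jacobian $\pm(z^2-t^2)\neq0$ at the origin. So $\beta_{f_0}$ is constant, and its value on the diagonal shows that it equals $1$.

Choose $t\in U$ with $f_0'(t)\neq0$, and view $G=f_0'(t)/(f_0(z)-f_0(t))$ as a function of $s=1/(z-t)$. Then $dG/ds=\beta_{f_0}(z,t)=1$. The identity $\beta_G=1$ now reads $(G(s_1)-G(s_2))^2=(s_1-s_2)^2$. So $G$ is affine and $f_0$ is fractional linear. Hence
\[
f(z)=h(z^Q)\qquad\text{for some }h\in\PGL(\bC).
\]

\step{3} Write $\gamma^{(Q)}$ for the matrix of $Q$-th powers of the entries of $\gamma$. If $\gamma$ and $\gamma_0$ give the same element of (\ref{finite}), then
\begin{equation}\label{conj}
h\,(\gamma_0^{-1}\gamma)^{(Q)}h^{-1}=h_{\gamma_0}^{-1}h_\gamma\in\PGL(k).
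\end{equation}
So the $\gamma$ with $h\gamma^{(Q)}h^{-1}\in\PGL(k)$ form a subgroup of finite index in $\Gamma$. It contains $u_b$ for two non-zero values of $b$, and $v_a$ for two non-zero values of $a$. The four matrices
\[
(u_bv_a)^{(Q)}=\begin{pmatrix}1+(ab)^Q&b^Q\\a^Q&1\end{pmatrix}
\]
span $M_2(k)$, and their traces lie in $k^*$. Their conjugates by $h$ are scalar multiples of matrices over $k$, and the traces show that the scalars lie in $k$. Thus $h$ normalizes $M_2(k)$, and $h\in\PGL(k)$ by the Skolem-Noether theorem.

For $b=\fp^{-e}$ with $e$ large we have $u_b\in\Gamma$. Infinitely many of these give the same element of (\ref{finite}) as a fixed one, say $b_0=\fp^{-e_0}$. For such $e>e_0$, equation (\ref{conj}) shows that $\nu(u_{(b-b_0)^Q})=\fp^{2eQ}$ divides $\nu(h)^2\fp^{2e+2e_0}$. Hence $Q=1$, and $y=j(hz_1)$ is isogenous to $x_1$.

\step{4} Let $I$ be independent. The function $j$ takes uncountably many values on $\Omega\cap\FF_{q^2}((1/T))$. So we may choose the generic point $\xi$ in such a way that $x_i=j(z_i)$ with $z_i$ in this set, for all $i\in I$.

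Let $b_i\in A[1/\fp]$ be small. There are chains of a common even length from $x_i$ to $j(z_i+b_i)$, since a chain can be lengthened by going back and forth. Let $\eta$ be the final point given by Lemma \ref{lift}.

By Hensel's lemma, the homomorphism $k(x_i)\to R$ given by $T\mapsto T+\eps$ and $x_i\mapsto\xi_i$ extends to the separable closure of $k(x_i)$, preserving constant terms. A simple root lifts uniquely from $\bC$ to $R$. Hence both $\eta_i$ and the element $\xi_i(b_i)$ of Lemma \ref{dense} equal the image of $j(z_i+b_i)$ under this extension. By that lemma, the tuples $(\eta_i)_{i\in I}$ so obtained are dense in $R^I$. So one of the finitely many conjugates of $V$ dominates $R^I$, and therefore $V$ does.
\end{proof}

\subsection{Derivatives of isogenies}

A variety may satisfy a modular equation without satisfying its derivatives. Intersecting it with the derived equations would cost a factor $\psi(\nu)$ in the degree. The next result avoids this loss.

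\begin{proposition}\label{derived}
Suppose that $V$ is pure and $\Phi_\nu(x_1,x_2)=0$, but $\Phi_\nu^\nabla(\xi_1,\xi_2)\neq0$. Then the jets of CM points which lie on $V$ are contained in a proper closed subset of $V$ of degree at most $(6\ell+3)\deg V$.
\end{proposition}

\begin{proof}
Necessarily $\ell\geq1$. Let $\eta=\sum\eta_s\eps^s$, with $\eta_s\in\kb(V)$, be the root of $\Phi_\nu^\nabla(\xi_1,Y)$ with constant term $x_2$. Let $\Psi$ be a non-zero coefficient of $\eta-\xi_2$. We view $\Psi$ as a rational function on the normalization $\widetilde V$ of the projective closure of $V$.

\step{1} The cyclic submodules of order $\nu$ of the family $T+\tau+x^{-1}\tau^2$ form a finite \'etale cover $Y$ of $\mathrm{Spec}\,k[x,x^{-1}]$. It carries a regular function $y$, the invariant of the quotient module, and its function field is $k(x,y)$.

Let $V^\circ\subset\widetilde V$ be the preimage of $V\cap\{x_1\neq0\}$. By normality, $(x_1,x_2)$ defines a morphism $V^\circ\to Y$. Regard $V^\circ[\eps]/(\eps^{\ell+1})$ as a $k$-scheme through $\nabla$. By \'etaleness the morphism extends uniquely to this scheme with $x\mapsto\xi_1$, and the extension sends $y$ to $\eta$.

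Now take a point of $V^\circ$ above the jet $\nabla a$ of a CM point $a$. Its image in $Y$ is $k^s$-rational, by \'etaleness. The unique lift of this image to an $R$-point above $\nabla a_1$ is obtained by applying $\nabla$. So $\eta$ specializes to $\nabla a_2$, and $\Psi$ vanishes at our point.

\step{2} Let $|\cdot|$ be any non-archimedean absolute value on an algebraic closure $E$ of $\kb(V)$ which is trivial on $\kb$, and let $\OO$ be its valuation ring. Let $\rho$ be the maximum of $1$, $|x_1|^{-1}$ and the absolute values of the $N$ coordinates of $\xi$. We claim that
\begin{equation}\label{poles}
|\eta_s|\leq\rho^{3s+1}.
\end{equation}

Choose $\phi_T=T+\alpha\tau+\Delta\tau^2$ over $E$, with invariant $x_1$ and $\max(|\alpha|,|\Delta|)=1$. Then $|\Delta|^{-1}=\max(1,|x_1|)\leq\rho$. Let $\lambda\neq0$ be a torsion point. Every non-zero $\phi_b$ is an isometry of the open unit disc, so $|\lambda|\geq1$. Also $|\Delta\lambda^{q^2}|\leq|\lambda|^q$, for otherwise the absolute values of the iterates of $\lambda$ under $\phi_T$ would increase strictly. As $q^2-q\geq q$, we get $|\lambda|^q\leq\rho$. So both $|\lambda|$ and $|\Delta\lambda^{q^2}|$ are at most $\rho$.

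Choose $t\in E$ with $|t|=\rho$. In $E[\eps]/(\eps^{\ell+1})$ consider the subring $\cB=\OO[t^3\eps]$ and its nilpotent ideal $\fI=t^3\eps\cB$. Both $\xi_1/x_1$ and its inverse lie in $1+t^{-1}\fI$. The module
\[
\tilde\phi_T=(T+\eps)+\alpha\tau+\tilde\Delta\tau^2,\qquad\tilde\Delta=\Delta x_1/\xi_1,
\]
has invariant $\xi_1$ and coefficients in $\cB$. By the bounds above, $\tilde\phi_T(\lambda+\fI)\subset\phi_T(\lambda)+\fI$ for every torsion point $\lambda$ of $\phi$. Hence $\tilde\phi_\nu(\lambda)\in\fI$ whenever $\phi_\nu(\lambda)=0$. The linear coefficient of $\tilde\phi_\nu$ is a unit of $\cB$, so $\tilde\phi_\nu$ is bijective on $\fI$. Therefore the unique lift $\tilde\lambda$ of $\lambda$ to a root of $\tilde\phi_\nu$ lies in $\lambda+\fI$.

Let $\lambda$ run over the non-zero points of the kernel of the cyclic isogeny from $x_1$ to $x_2$, and put
\[
\tilde f(X)=X\prod_\lambda(1-X/\tilde\lambda)=\sum_{i=0}^e\tilde f_iX^{q^i}.
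\]
This is an isogeny from $\tilde\phi$ to a module $\tilde\phi'_T=(T+\eps)+\tilde\alpha'\tau+\tilde\Delta'\tau^2$ with invariant $\eta$. We drop tildes to denote constant terms. Since $|\lambda|\geq1$, all $\tilde f_i$ lie in $\cB$ and $\tilde f_e\in f_e(1+\fI)$. Comparing coefficients in $\tilde\phi'_T\tilde f=\tilde f\tilde\phi_T$ gives
\[
\tilde\alpha'=\alpha+\tilde f_1\big((T+\eps)^q-(T+\eps)\big)\in\cB,\qquad
\tilde\Delta'=\tilde f_e^{\,1-q^2}\tilde\Delta^{q^e}\in\Delta'(1+\fI).
\]
So $\eta\in\Delta'^{-1}\cB$.

The polynomial $f$ is invertible in the ring of twisted power series over $\OO$, so $\phi'_T=f\phi_Tf^{-1}$ has coefficients in $\OO$. Comparing degrees in the reduction of $\phi'_Tf=f\phi_T$ shows that $\max(|\alpha'|,|\Delta'|)=1$. Hence $|\Delta'|^{-1}=\max(1,|x_2|)\leq\rho$, and (\ref{poles}) follows.

\step{3} Apply (\ref{poles}) to the prime divisors of $\widetilde V$. The polar divisor of $\Psi$ is at most $3\ell+1$ times the sum of the pull-backs of two hyperplanes, namely $x_1=0$ and the hyperplane at infinity. So the divisor of zeros of $\Psi$ has degree at most $(6\ell+2)\deg V$. By Step 1, its image in $V$ together with $V\cap\{x_1=0\}$ is the required set.
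\end{proof}

\section{Heights of CM points}\label{Heights}

\subsection{Class numbers and split primes}

\begin{lemma}\label{orbit}
A CM invariant $x$ has at least $cH(x)^{1/2}(1+\log H(x))^{-2}$ conjugates over $k$.
\end{lemma}

\begin{proof}
By Theorem \ref{CM} it has at least $\#\Pic(\OO)$ conjugates. The usual exact sequence for the Picard group of an order gives
\begin{equation}\label{pic}
\#\Pic(\OO)=\frac{\#\Pic(\OO_K)}{[\OO_K^*:\OO^*]}\cdot\frac{\#(\OO_K/\ff)^*}{\#(A/\ff)^*}
\geq\frac{h_K}{q+1}\,|\ff|\prod_{\fp|\ff}(1-|\fp|^{-1}),
\end{equation}
where $h_K$ is the class number of $K$. The last product is at least $c/(1+\deg\ff)$ by Mertens' estimate. For genus $g\geq1$, a bound of Stichtenoth \cite[\S3.1]{Br05} states that
\[
h_K\geq\frac{(q-1)(q^{2g}-2gq^g+1)}{2g(q^{g+1}-1)}.
\]
Together with $h_K\geq1$, this gives $h_K\geq cq^g/(g+1)$ for all $g$.
\end{proof}

\begin{lemma}\label{split}
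Let $x\in\Af^n$ be $\Lambda$-tame, and let $S$ be a set of at most $b$ primes. There is a prime $\fp\notin S$ with $|\fp|\leq(2^n(\Lambda+b))^c$ and $(\nabla x,\sigma_\fp\nabla x)\in\cY_\fp$.
\end{lemma}

\begin{proof}
By (\ref{frob}), it suffices that $\fp$ divide no conductor and split in all the separable CM fields of $x$. The quadratic characters $\chi_i$ of these fields have conductors of degree at most $2\Lambda+2$. So any product $\chi$ of some of them has conductor of degree at most $n(2\Lambda+2)$.

Let $t$ be even. If $\chi$ is everywhere unramified, then $\chi(\fp)=1$ for all $\fp$ of degree $t$. Otherwise the Riemann hypothesis for curves gives $|\sum_{\deg\fp=t}\chi(\fp)|\leq cn\Lambda q^{t/2}$. Expanding $\prod_i\frac12(1+\chi_i)$, we find at least
\[
2^{-n}q^t/t-cn\Lambda q^{t/2}
\]
primes of degree $t$ which split in all the fields. This exceeds $b+n\Lambda$ for some even $t$ with $q^t\leq(2^n(\Lambda+b))^c$.
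\end{proof}

\subsection{CM points on varieties}

\begin{proposition}\label{key}
Let $V\subset R^n$ be a $\delta$-isolated variety over $\kb$ which is not of the form $J(Z)$, and let $\Lambda\geq2$. There is a polynomial over $\kb$, of degree at most $\delta(\Lambda+\log\delta)^\kappa$, which is not identically zero on $V$ but vanishes at all the jets of $\Lambda$-tame points lying on $V$.
\end{proposition}

\begin{proof}
Suppose first that some $x_i$, say $x_1$, is constant on $V$. If it is not CM, there is nothing to prove. If it is CM and $\xi_1\neq\nabla x_1$, a linear polynomial will do. Otherwise $n>1$ and $V=\{\nabla x_1\}\times V'$, where $V'$ satisfies the same hypotheses, and we use induction on $n$.

So let $V$ be pure, of dimension $r\geq1$, and put $L=\Lambda+\log\delta$. By Lemma \ref{interp}(1), it suffices to cover the jets in question by a proper closed subset of $V$ of degree at most $L^\kappa\delta\deg V$.

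\step{1} By Proposition \ref{derived}, we may assume that $\Phi_\nu(x_i,x_{i'})=0$ always implies $\Phi^\nabla_\nu(\xi_i,\xi_{i'})=0$. Suppose that $V$ were $\fp$-stable for a good prime $\fp$. By Theorem \ref{stable}, $x$ would be a generic point of a modular variety $Z$, with $\dim V\geq(\ell+1)\dim Z$. Lemma \ref{jets} would give $V\subset J(Z)$, and so $V=J(Z)$, contrary to our hypothesis. Thus $V$ is not $\fp$-stable for any good $\fp$.

By Lemmas \ref{good} and \ref{split}, each of our jets $\nabla a$ satisfies $(\nabla a,\sigma_\fp\nabla a)\in\cY_\fp$ for some good prime with $|\fp|\leq L^\kappa$. It is therefore enough to fix one good $\fp$, and to cover the corresponding jets by a proper closed subset of degree at most $|\fp|^\kappa\delta\deg V$.

\step{2} The plane curve $\Phi_\fp=0$ has at most $c|\fp|^2$ points where one of the two partial derivatives vanishes. The jets for which some $(a_i,\sigma_\fp a_i)$ is such a point lie on at most $cn|\fp|^2$ proper hyperplane sections of $V$.

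For the other jets, $(\nabla a,\sigma_\fp\nabla a)$ lies in the open set $\cY^\circ\subset\cY_\fp$ on which all these partial derivatives are non-zero. Both projections $\pi_1,\pi_2:\cY^\circ\to R^n$ are \'etale, with fibres of size at most $(|\fp|+1)^n$. Let $V_1$ be the closure of a component of $\pi_1^{-1}(V)$, and $V_2$ the closure of a component of $\pi_2^{-1}(\sigma_\fp V)$. They have dimension $r$ and dominate $V$ and $\sigma_\fp V$ respectively. There are at most $(|\fp|+1)^{2n}$ pairs $(V_1,V_2)$.

The variety $\cY_\fp$ is defined by $N$ equations of degree at most $3|\fp|$. So $V_1$ and $V_2$ are $3|\fp|\delta$-isolated in $\Af^{2N}$, and have degree at most $(3|\fp|)^N\deg V$. They are distinct, since $V$ is not $\fp$-stable. By Lemma \ref{interp}(2), $V_1\cap V_2$ lies in a variety of dimension less than $r$ and degree at most $|\fp|^\kappa\delta\deg V$. The closures of the images of these varieties under $\pi_1$ cover the remaining jets.
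\end{proof}

The next argument is the induction of \cite{AV}.

\begin{proposition}\label{cover}
Let $X$, $d$ and $w$ be as in Theorem \ref{main}, and let $\Lambda\geq2$. There is a number $\delta$, independent of $X$ and with $d\leq\delta\leq d(\Lambda+\log d)^\kappa$, for which the following holds. The jets of the $\Lambda$-tame solutions of $X$ are covered by irreducible varieties $V_1,\ldots,V_t$ such that
\[
\sum_i\deg(V_i)\,\delta^{\dim V_i}\leq(\delta/d)^Nw\leq\delta^N,
\]
and each $V_i$ lies in $J(Z)$ for some solution $Z$ of degree at most $\delta^N$.
\end{proposition}

\begin{proof}
Put $\delta_0=d$ and $\delta_{s+1}=\delta_s(\Lambda+\log\delta_s)^\kappa$, with $\kappa$ as in Proposition \ref{key}. Each step multiplies $\Lambda+\log\delta_s$ by at most $\kappa+1$. So $\delta=\delta_{N+1}$ has the stated size, for a larger $\kappa$. Let $S$ be the set of jets to be covered.

Let $V_0\subset X$ be irreducible over $\kb$, and not contained in any $J(Z)$ as in the statement. We claim that some polynomial of degree at most $\delta$ vanishes on $S\cap V_0$ but not on $V_0$.

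Suppose not, and let $B_s$ be the common zero set of the polynomials of degree at most $\delta_s$ which vanish on $V_0$. Then $X\supset B_0\supset B_1\supset\cdots\supset V_0$. Let $s\leq N$, and let $V$ be a component of $B_s$ containing $V_0$. It is $\delta_s$-isolated, lies in $X$ and has degree at most $\delta^N$, so it is not of the form $J(Z)$. The polynomial given by Proposition \ref{key} vanishes on $S\cap V_0$, hence on $V_0$, hence on $B_{s+1}$. So $V\not\subset B_{s+1}$. The largest dimension of a component of $B_s$ containing $V_0$ therefore drops $N+1$ times, which is absurd. This proves the claim.

Start with the list of components of $X$. As long as the list contains a variety $V_0$ as above, replace $V_0$ by the components of its intersection with the hypersurface given by the claim. The list still covers $S$, and by B\'ezout's inequality the sum of the numbers $\deg(V)\delta^{\dim V}$ does not increase. The process stops because dimensions decrease, and the initial sum is at most $(\delta/d)^Nw$. The same process, started from $\Af^N$ and using the equations of $X$, proves that $w\leq d^N$.
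\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $Z\in\Sol(X)$, put $\Lambda(Z)=2+\log(H(Z)\deg Z)$. If $\Lambda\geq\Lambda(Z)$, the jets of $\Lambda$-tame points of $Z$ are dense in $J(Z)$, by Lemma \ref{jets}(2) and (\ref{level}). In Proposition \ref{cover} we then have $J(Z)\subset V_i\subset J(Z')$ for some $i$ and some solution $Z'$. Maximality gives $Z=Z'$, so $J(Z)=V_i$. Consequently
\begin{equation}\label{partial}
\sum_{\Lambda(Z)\leq\Lambda}\deg(Z)\,d^{(\ell+1)\dim Z}\leq(\Lambda+\log d)^\kappa w.
\end{equation}

Now fix $Z\in\Sol(X)$ and take $\Lambda=\Lambda(Z)$. The stabilizer of $X$ has index at most $m$ in $\Aut(\kb/k)$. It permutes $\Sol(X)$, preserving degrees, dimensions and heights. By Lemma \ref{orbit}, the orbit of $Z$ has at least $cH(Z)^{1/2}/(m\Lambda^2)$ elements. So (\ref{partial}) gives
\begin{equation}\label{boot}
H(Z)^{1/2}\deg(Z)\,d^{(\ell+1)\dim Z}\leq m(\Lambda+\log d)^\kappa w.
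\end{equation}
Taking logarithms, we find
\[
\tfrac12\Lambda-1\leq\log m+N\log d+\kappa\log(\Lambda+\log d),
\]
and hence $\Lambda+\log d\leq\kappa\log4md$. This holds for every $Z\in\Sol(X)$. Substituting it in (\ref{partial}) and (\ref{boot}) proves (\ref{count}) and (\ref{height}).
\end{proof}

\subsection{CM points on curves, and optimality}\label{sharp}

\begin{proof}[Proof of Theorem \ref{curves}]
An irreducible variety of degree $d$ is the zero set of polynomials of degree at most $d$. So Theorem \ref{main} applies, with $w=d^2$. As $X$ is not modular, $\Sol(X)$ is the set of its CM points.
\end{proof}

In the next statement, $C$ and the implied constants depend only on $q$ and $N$.

\begin{proposition}
Let $n$ and $\ell$ be arbitrary, and let $\theta$ be as in Theorem \ref{main}.
\begin{enumerate}
\item For every $d$ there is a system of degree at most $d$ over $k$ whose solutions are all points, and which has $\gg d^N$ of them.
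\item If $d\geq C\theta$, there is a hypersurface $X\subset R^n$ of degree at most $d$, defined over an extension of $k$ of degree at most $m$, such that $\Sol(X)$ contains a point $x$ with $H(x)^{1/2}\gg md^N$.
\item Let $n=2$, $\ell=0$ and $d\geq C\theta$. There is an irreducible non-modular plane curve, of degree $d_1\gg d/\theta$ and with $m_1\gg m/\theta$ conjugates, which contains $\gg d_1^2$ CM points of height $\gg m_1^2d_1^4$. Moreover $d_1\leq d$ and $m_1d_1\leq md$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $e\geq1$ let $\OO_e=A+T^e\FF_{q^2}[T]$. By (\ref{pic}) there are $q^{e-1}$ invariants with this endomorphism ring, each of height $q^{2e}$. They form one Galois orbit over $k$. The ring class fields $F_e$ form a tower, with $[F_e:k]=2q^{e-1}$. Note that $\nabla x$ has coefficients in $k(x)$.

(1) Take $e$ maximal with $q^{e-1}<\binom{d+\ell+1}{\ell+1}$. By linear algebra, a non-zero polynomial $P$ over $k$ of degree at most $d$ vanishes at the jets of these invariants. The system $P(\xi_1)=\cdots=P(\xi_n)=0$ has at least $q^{n(e-1)}\gg d^N$ CM solutions. It has no solution $Z$ of positive dimension, since $J(Z)$ would dominate one of the factors $R$.

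(2) We first show that $\OO_e$ has at most $4B$ invertible ideals of index at most $B$, if $B<q^e$. Locally at $T$, such an ideal has index $q^{2a}$ with $a<e$. It is generated there by $T^a$ times a unit of the completion of $\OO_{e-a}$, which gives $q^a$ possibilities. Its part prime to $T$ corresponds to an ideal of $\FF_{q^2}[T]$ of index at most $Bq^{-2a}$, which gives at most $2Bq^{-2a}$ possibilities. Summing over $a$ proves the bound. So each invariant with ring $\OO_e$ is linked to at most $4B$ such invariants by isogenies of degree $\nu$ with $|\nu|\leq B$.

Let $F$ be the largest of the fields $k,F_1,F_2,\ldots$ of degree at most $m$. Take $e$ maximal with $[F_e:F]<\binom{d+N}{N}$, so that $q^e\gg md^N$. Put $B=\theta d^{N-1}$. For $C$ large we have $4nmB<q^{e-1}$. So we can choose invariants $x_1,\ldots,x_n$ with ring $\OO_e$, no two of which are linked by an isogeny with $|\nu|\leq B$. Some non-zero polynomial $P$ over $F$ of degree at most $d$ vanishes at $\nabla x$. Let $X$ be its zero set, and let $Z\in\Sol(X)$ contain $x$.

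Suppose that $\dim Z>0$. Theorem \ref{main} gives $\deg Z\leq B$ and $H(Z)^{1/2}\leq mB<q^e$. By the second bound, $Z$ has no constant coordinate. By the first bound and (\ref{level}), all its curve factors are copies of $\Af^1$. So $Z=\Af^n$, which contradicts $P\neq0$. Hence $Z=\{x\}$.

(3) Take an irreducible component through $x$ of the curve $X$ in (2). It is not modular. If its degree is $d_1$, then it has at most $d/d_1$ conjugates over $F$, and so $m_1\leq md/d_1$ conjugates over $k$. The orbit of $x$ over $F$ has $\gg d^2$ points, so $\gg dd_1\geq d_1^2$ of them lie on our component. They satisfy $H^{1/2}\gg md^2\geq m_1d_1^2$. Finally, (\ref{height}) gives $md^2\ll\theta m_1d_1^2$, whence $d_1\gg d/\theta$ and $m_1\gg m/\theta$.
\end{proof}

\subsection{Uniformity in the coefficients}

We will deform all the solutions simultaneously into tame ones, to which Proposition \ref{cover} applies.

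\begin{proof}[Proof of Theorem \ref{uniform}]
For $\xi\in R^n$, let $\mon(\xi)$ be the vector of all monomials of degree at most $d$ in its $N$ coordinates. We may assume that $X$ has CM solutions. Choose a tuple $x=(x^1,\ldots,x^M)$ of them such that the $\mon(\nabla x^i)$ form a basis of the space spanned by the vectors of all CM solutions. Then $M\leq(d+1)^N$.

For any tuple $x'$ of $M$ CM points whose vectors are linearly independent, let $X_{x'}$ be the set of $\xi$ such that $\mon(\xi)$ lies in their span. It is defined by polynomials over $\kb$ of degree at most $d$. The systems $X$ and $X_x$ have the same solutions. So $\Sol(X)=\{Z_1,\ldots,Z_s\}$ is finite, by Theorem \ref{main}. For each $a$, choose a CM point $y^a\in Z_a$ lying on no other $Z_b$.

\step{1} Let $\cD\subset(R^n)^{M+1}$ be the set of tuples whose vectors are linearly dependent. It is defined over $k$ by minors of degree at most $d(M+1)$. Each $(x,y^a)$ lies on some $W_a\in\Sol(\cD)$. We apply Theorem \ref{main} to $\cD$, with $N(M+1)$ in place of $N$. Since the exponent in that theorem is polynomial in the dimension, we obtain
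\[
\log(H(W_a)\deg W_a)\leq\Lambda_0,\qquad\Lambda_0=(2d)^\kappa.
\]

\step{2} Put $u=(x,y^1,\ldots,y^s)$. We construct a modular variety $W\ni u$ which projects into every $W_a$, and such that the jets of its $\Lambda$-tame points are dense in $J(W)$, for some $\Lambda=(2d)^\kappa$.

Choose $z_v\in\Omega$ above each coordinate $u_v$ of $u$. Each $W_a$ is the image of a subset of $\Omega^{n(M+1)}$ which contains the corresponding tuple of the $z_v$, and which is defined by conditions of two kinds on a variable point $(t_v)$. For each constant coordinate there is the condition $t_v=z_v$; we then call $v$ \emph{marked}. For each pair $v,v'$ in the same curve factor there is a condition $t_v=gt_{v'}$ with $\log|\nu(g)|\leq\Lambda_0$; we then join $v$ and $v'$ by an edge labelled $g$. Doing this for all $a$ gives a graph on the coordinates of $u$.

The neighbours of a coordinate of $y^a$ are joined to each other. So all interior vertices of a shortest path are coordinates of $x$, and such a path has length at most $nM+1$. In each connected component choose a vertex $o$, and put $g_o=1$. Composing labels along shortest paths gives $z_v=g_vz_o$, with $\log|\nu(g_v)|\leq(nM+1)\Lambda_0$.

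Call the component \emph{free} if it has no marked vertex and $g_v=gg_{v'}$ for each of its edges. Let $W$ be the product of the curves $z\mapsto(j(g_vz))_v$ for the free components and of the points $(u_v)_v$ for the others. It contains $u$ and projects into every $W_a$.

In a component which is not free, either some vertex is marked, or $z_o$ is fixed by an element $h=g_v^{-1}gg_{v'}\neq1$. In the second case $u_o$ is zero or a root of the non-zero polynomial $\Phi_{\nu(h)}(Y,Y)$, so it has at most $2\psi(\nu(h))$ conjugates. Using Lemma \ref{orbit}, we see in both cases that $\log H(u_v)\leq(2d)^\kappa$ for one vertex of the component. The isogenies $g_v$ then give such a bound for all its vertices. Lemma \ref{jets}(2), applied to the free components, now gives the required density.

\step{3} Consider the $\Lambda$-tame points $u'=(x',y'^1,\ldots,y'^s)$ of $W$ for which the vectors of $x'$ are independent. Independence is an open condition which holds at $\nabla u$, so their jets are still dense in $J(W)$. Each $y'^a$ is a $\Lambda$-tame solution of $X_{x'}$, because $(x',y'^a)\in W_a$.

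Let $\delta$ be as in Proposition \ref{cover}. Then $\delta^N\leq(2d)^\kappa$, so it suffices to show that $s\leq\delta^N$. Suppose not. Then for each $u'$, two points $y'^a$ and $y'^b$ with $a\neq b$ lie on one solution of $X_{x'}$ of degree at most $\delta^N$. Write this solution as $\{y'^a_I\}\times Z$, where $I$ is its set of constant coordinates and $Z$ is a product of pure modular curves.

There are finitely many possibilities for $(a,b,I,Z)$, so one of them occurs for a dense set of $\nabla u'$. For this choice, the following are closed conditions on a point $(\xi,\eta^1,\ldots,\eta^s)$ of $J(W)$:
\[
\eta^a,\eta^b\in\{\eta^a_I\}\times J(Z),\qquad\{\xi\}\times\{\eta^a_I\}\times J(Z)\subset\cD.
\]
They hold on a dense set, hence at $\nabla u$. So $\{y^a_I\}\times Z$ is a solution of $X$ containing both $y^a$ and $y^b$. This contradicts the choice of these points.
\end{proof}

\subsection{Heegner points}

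One differential equation can account for infinitely many algebraic relations, an idea used for the Mordell-Lang problem in \cite{BV}. In this way we obtain an analogue of results proved in characteristic zero in \cite{BP,PT}.

\begin{corollary}
Let $Y$ be a Drinfeld modular curve over $k^s$, and let $G$ be $\GG_m$ or an elliptic curve over $k^s$. Let $\pi$ be a non-constant separable rational map from $Y$ to $G$ over $k^s$, and let $\Gamma\subset G(k^s)$ be a subgroup of finite rank. Consider the tuples of CM points $y_1,\ldots,y_n\in Y(k^s)$ such that
\[
a_1\pi(y_1)+\cdots+a_n\pi(y_n)\in\Gamma
\]
for some integers $a_i$, not all zero, which may depend on the tuple. Then the points $(j(y_1),\ldots,j(y_n))$ lie on finitely many proper modular subvarieties of $\Af^n$.
\end{corollary}

\begin{proof}
Replace $\Gamma$ by its division group in $G(k^s)$. We may then assume that some $a_i$ is prime to $p$. The group $\Gamma/p\Gamma$ is finite. So each tuple satisfies one of finitely many conditions
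\[
\sum a_i\pi(y_i)\in\gamma+pG(k^s),\qquad 0\leq a_i<p,\quad(a_1,\ldots,a_n)\neq0.
\]

Take $\ell=1$, and regard $R$ as a $k^s$-algebra through $\nabla$. The algebraic group $G(R)$ is an extension of $G$ by $\GG_a$, so it has dimension $2$, while $pG(R)$ has dimension $1$. Let $Y^\circ\subset Y$ be the cofinite set on which $\pi$ is defined and $j$ is \'etale. The map $\sum a_i\pi(y_i)$ is generically smooth, so it induces a dominant map $Y^\circ(R)^n\to G(R)$. The preimage of $\nabla\gamma+pG(R)$ therefore has dimension less than $2n$, and its image under $j$ lies on a hypersurface $X\subset R^n$.

By Theorem \ref{uniform}, $\Sol(X)$ is finite, and it does not contain $\Af^n$. The tuples with some $y_i\notin Y^\circ$ map to finitely many modular hyperplanes.
\end{proof}

\end{document}
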